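\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmargin=1.2in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Ideal}{I}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Determinantal Equations from the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Sidman and Smith that the ideal of a
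  projective scheme, embedded by a sufficiently ample complete linear series,
  is generated by the $2 \times 2$ minors of a matrix of linear forms.  The
  minors come from the equations of the diagonal, and one induction treats all
  degrees.  We also show that the matrix can be chosen $1$-generic for every
  scheme of positive dimension, whether or not it is reduced or irreducible.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The equations of a projective scheme tend to become simpler as its embedding
becomes more positive.  Mumford~\cite{Mum} observed that a high Veronese
re-embedding is cut out by the $2$-minors of a matrix of linear forms.
Theorem~1 in \cite{EKS} gives such generators for the ideal of an integral
curve of genus $g$ embedded by a complete linear series of degree at least
$4g+2$, and Sidman and Smith~\cite{SS} found the analogue in all dimensions.
The aim of this note is to derive their theorem from the equations
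$x_i y_j - x_j y_i$ of the diagonal in $\PP^n \times \PP^n$.

Let $L$ be a very ample line bundle on a projective scheme $X$, and let
$I_{X \mid \PP^r}$ be the homogeneous ideal of the embedding given by its
complete linear series.  A matrix of linear forms is \define{$1$-generic} if
invertible scalar row and column operations cannot produce a zero entry.  When
the $2$-minors of such a matrix generate $I_{X \mid \PP^r}$, one calls $L$
\define{determinantally presented}.  A statement holds for \define{sufficiently
ample} $L$ if, for some fixed line bundle $A$, it holds whenever
$L \otimes A^{-1}$ is ample.  We prove the following.

\begin{theorem}
  \label{t:main}
  Let $X$ be a projective scheme.  Every sufficiently ample line bundle $L$ on
  $X$ is very ample, and $I_{X \mid \PP^r}$ is generated by the $2$-minors of a
  matrix of linear forms.  If $X$ is integral or has positive dimension, then
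  the matrix can be chosen $1$-generic, so $L$ is determinantally presented.
\end{theorem}

\noindent
Theorem~1.1 in \cite{SS} asserts that $L$ is determinantally presented for every
connected $X$ in characteristic zero.  The only connected schemes left out of
our last sentence are the nonreduced points, and there the assertion can be
false.  This was noticed by Buczy\'nska, Buczy\'nski, and Farnik
\cite[\S1.3]{BBF}; see Example~\ref{e:double}.  They also point out that the
argument for $1$-genericity in \cite{SS} requires $X$ to be integral.  We do not
know an earlier proof of $1$-genericity for the other schemes of positive
dimension.  Neither connectedness nor characteristic zero is needed here, but we
do not address the effective bounds in \cite{SS}.

The existing proofs have two stages: quadrics generate the ideal, and minors
span the quadrics.  In \cite{SS}, the first stage is quoted from \cite{Ina}.
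The second rests on linear free presentations for three modules, obtained from
Koszul cohomology and Castelnuovo-Mumford regularity.  Agostini and Park give a
quicker proof in \cite[\S7]{AP}.  Quadratic generation remains a separate result
in that paper, deduced from a vanishing theorem for tensor products of kernel
bundles and the cohomological criterion for linear syzygies; see Lemmas~2.2
and~2.3 in \cite{AP}.

Our argument has one stage and needs no theory of syzygies.  Fix any very ample
linear series $V$ on $X$.  The tensors $u \otimes v - v \otimes u$ with
$u,v \in V$ cut out the diagonal in $X \times X$.  By Fujita's Vanishing
Theorem, which both earlier proofs also use, their multiples span the kernel of
every sufficiently positive multiplication map.  These spanning elements lift
directly to multiples of $2$-minors, so quadratic generation is a consequence
rather than an ingredient.  This is carried out in \S\ref{s:diagonal}, which by
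itself replaces the earlier proofs.  The only purpose of \S\ref{s:generic} is to
supply the missing $1$-genericity for schemes that are not integral.

Several of the ideas are borrowed.  Studying the ideal degree by degree through
the kernels of multiplication maps goes back to \cite{Mum}, and applying
vanishing theorems to diagonals is the method of \cite[\S3]{Gre} and \cite{Ina}.
Lemmas~\ref{l:fujita} and~\ref{l:diagonal}(a) are standard; compare Lemma~2.3 in
\cite{AP}.  The closest precedent for Lemma~\ref{l:diagonal}(b) is
\cite[\S4]{AP}.  There, for smooth $X$, the minors are shown to span the
equations of lowest degree by comparing the ideal of the diagonal with the ideal
generated by alternating functions.  For powers of a very ample line bundle, a
matrix with a fixed number of rows, like ours, appears in \cite[\S5]{HLMP}.

\subsection*{Conventions}
Schemes are nonempty and projective over an algebraically closed field $\kk$ of
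any characteristic, and subvarieties are integral.  We write $\Gamma(\sF)$ for
the global sections of a sheaf $\sF$ and $L^j$ for the tensor powers of a line
bundle.  For spaces of sections $V$ and $W$, the span of all products $vw$ is
denoted by $VW$, and $V^2 := VV$.  A subspace $V \subseteq \Gamma(B)$ is
\define{very ample} if it generates the line bundle $B$ and defines a closed
embedding.  In the definition of sufficiently ample, $A$ may be replaced by any
high power of an ample line bundle, so finitely many such conditions can be
imposed at once.

\section{Relations from the Diagonal}
\label{s:diagonal}

\noindent
This section shows that $2$-minors generate the ideal of a sufficiently ample
embedding of any scheme $X$; see Theorem~\ref{t:minors}.

We rely on Fujita's Vanishing Theorem (Theorem~1 in \cite{Fuj}; see also
Theorem~1.4.35 in \cite{Laz}): \emph{for an ample line bundle $H$ and a coherent
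sheaf $\mathcal{K}$ on a projective scheme, there is an $m > 0$ such that
$\mathcal{K} \otimes H^m \otimes C$ has no higher cohomology for any nef line
bundle $C$.}  It enters only through the next lemma.

\begin{lemma}
  \label{l:fujita}
  A surjection $\sF \to \sG$ of coherent sheaves on $X$ (respectively, on
  $X \times X$) is surjective on global sections after tensoring with $P$
  (respectively, with $P \boxtimes Q$), for all sufficiently ample line bundles
  $P$ and $Q$ on $X$.
\end{lemma}

\begin{proof}
  Fix an ample line bundle $H$ on $X$, and apply Fujita's theorem to the kernel,
  using $H$ on $X$ and $H \boxtimes H$ on $X \times X$.  In the second case,
  note that $(P \otimes H^{-m}) \boxtimes (Q \otimes H^{-m})$ is ample when both
  factors are.
\end{proof}

The equations of the diagonal now describe the kernels of multiplication maps.

\begin{lemma}
  \label{l:diagonal}
  Let $V \subseteq \Gamma(B)$ be very ample.  There is an ample line bundle $A$
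  such that, whenever $P \otimes A^{-1}$ and $Q \otimes A^{-1}$ are ample,
  \begin{enumerate}
  \item[(a)] the multiplication map
    $\Gamma(P) \otimes \Gamma(Q) \to \Gamma(P \otimes Q)$ is surjective, and
  \item[(b)] the kernel of $\Gamma(B \otimes P) \otimes \Gamma(B \otimes Q) \to
    \Gamma(B^2 \otimes P \otimes Q)$ is spanned by the tensors
    $up \otimes vq - vp \otimes uq$ with $u,v \in V$, $p \in \Gamma(P)$, and
    $q \in \Gamma(Q)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $V$ embeds $X$ in $\PP(V)$, the diagonal $\Delta \subseteq X \times X$
  is the scheme-theoretic intersection of $X \times X$ with the diagonal of
  $\PP(V) \times \PP(V)$.  Hence, it is the zero scheme of the sections
  $u \otimes v - v \otimes u$ of $B \boxtimes B$, and we have two surjections
  \[
    \sO_{X \times X} \longrightarrow \sO_\Delta
    \qquad \text{and} \qquad
    \textstyle\bigwedge^2 V \otimes_\kk \sO_{X \times X} \longrightarrow
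    \sI_\Delta \otimes (B \boxtimes B) \, .
  \]
  Apply Lemma~\ref{l:fujita} to both.  Under the K\"unneth isomorphism
  $\Gamma(P \boxtimes Q) = \Gamma(P) \otimes \Gamma(Q)$, restriction to $\Delta$
  is multiplication, so the first surjection gives~(a).  For the same reason,
  the kernel in~(b) is the space of sections of
  $\sI_\Delta \otimes (B \boxtimes B) \otimes (P \boxtimes Q)$.  The second
  surjection maps $\bigwedge^2 V \otimes \Gamma(P) \otimes \Gamma(Q)$ onto this
  space, sending $(u \wedge v) \otimes p \otimes q$ to
  $up \otimes vq - vp \otimes uq$.
\end{proof}

To distinguish products of sections from products in the polynomial ring
$S := \Sym \Gamma(L)$, we write $[s] \in S_1$ for the linear form given by
$s \in \Gamma(L)$.  Suppose that $L = E \otimes E'$.  Bases $v_i$ and $w_j$ of
subspaces $V \subseteq \Gamma(E)$ and $W \subseteq \Gamma(E')$ give a matrix
$\Omega(V,W)$ with entries $[v_i w_j]$.  It is $1$-generic exactly when
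$vw \neq 0$ for all nonzero $v \in V$ and $w \in W$.  Its ideal $\Ideal_2(V,W)$
of $2$-minors is generated by the quadrics
\begin{equation}
  \tag{$\ast$}
  \label{e:minor}
  [up][vq] - [vp][uq] \qquad \text{with $u,v \in V$ and $p,q \in W$.}
\end{equation}
These quadrics map to zero in $\Gamma(L^2)$.  As they are multilinear, it is
enough to let $u,v$ and $p,q$ range over spanning sets.

\begin{theorem}
  \label{t:minors}
  Let $V \subseteq \Gamma(B)$ be very ample.  Every sufficiently ample line
  bundle $L$ is very ample and satisfies
  $I_{X \mid \PP^r} = \Ideal_2 \bigl( V, \Gamma(L \otimes B^{-1}) \bigr)$.
\end{theorem}

\begin{proof}
  Set $M := L \otimes B^{-1}$ and assume that $M \otimes A^{-1}$ is ample, with
  $A$ as in Lemma~\ref{l:diagonal}.  That lemma then applies to all the line
  bundles $B^i \otimes M^j$ with $i \geq 0$ and $j \geq 1$.  By part~(a), the
  maps
  \begin{equation}
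    \tag{$\dagger$}
    \label{e:onto}
    \Gamma(M)^{\otimes j} \to \Gamma(M^j) \, , \qquad
    S_j \to \Gamma(L^j) \, , \qquad
    S_{j-1} \otimes \Gamma(M) \to \Gamma(L^{j-1} \otimes M)
  \end{equation}
  are surjective for all $j \geq 1$.  Since $M$ is ample, the first map shows
  that $M$ has no base points, so $L = B \otimes M$ is very ample.

  Let $R := S / \Ideal_2 \bigl( V, \Gamma(M) \bigr)$.  The degree $d$ part of
  $I_{X \mid \PP^r}$ is the kernel of $S_d \to \Gamma(L^d)$, so we must show
  that $R_d \to \Gamma(L^d)$ is injective.  This is clear for $d \leq 1$.  For
  $d \geq 2$, induction and \eqref{e:onto} identify $R_{d-1}$ with
  $\Gamma(L^{d-1})$.  Multiplication of sections therefore factors as
  \[
    \mu \colon \Gamma(L^{d-1}) \otimes \Gamma(L) = R_{d-1} \otimes R_1
    \xrightarrow{\;\; \pi \;\;} R_d \longrightarrow \Gamma(L^d) \, ,
  \]
  where $\pi$ is multiplication in $R$.  As $\pi$ is surjective, it suffices to
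  show that $\pi$ annihilates $\Ker(\mu)$.

  By part~(b), $\Ker(\mu)$ is spanned by the tensors
  $up \otimes vq - vp \otimes uq$ with $u,v \in V$,
  $p \in \Gamma(L^{d-2} \otimes M)$, and $q \in \Gamma(M)$.  By \eqref{e:onto},
  we may assume that $p$ is the image of some
  $f \otimes p' \in S_{d-2} \otimes \Gamma(M)$.  Then $\pi$ sends this tensor to
  the class of
  \[
    f \cdot \bigl( [up'][vq] - [vp'][uq] \bigr) \, ,
  \]
  which is zero in $R$ by \eqref{e:minor}.
\end{proof}

On an integral scheme, a product of nonzero sections is nonzero, so this matrix
is $1$-generic.  Thus, Theorem~\ref{t:main} is already proved for varieties.

\section{One-Generic Matrices}
\label{s:generic}

\noindent
In this section, we finish the proof of Theorem~\ref{t:main} by dealing with
zero divisors.  We choose the rows so that only sections with finite support can
annihilate them, and then discard enough columns to avoid those sections.  The
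first lemma provides the rows.

\begin{lemma}
  \label{l:rows}
  Let $Z_1, \dotsc, Z_m$, with $m \geq 1$, be subvarieties of $X$ of positive
  dimension.  For every large integer $c$, there is a line bundle $B$ and a very
  ample $V \subseteq \Gamma(B)$ of dimension $c$ such that no $Z_i$ lies on a
  quadric in $\PP(V)$.
\end{lemma}

\begin{proof}
  Embed $X$ in some $\PP^n$, let $c \geq 2n+2$, and let $V$ be spanned by the
  restrictions of $c$ general forms of degree $e := 2^c$.  The secant and
  tangent lines to the $e$-th Veronese embedding of $\PP^n$ sweep out a set of
  dimension at most $2n+1$, which misses the intersection of $c$ general
  hyperplanes.  Hence, the forms embed $\PP^n$, and so also $X$.

  Linear independence on $Z_i$ of the $\binom{c+1}{2}$ pairwise products is an
  open condition on the forms, so one example for each $i$ suffices.  Choose
  linear forms $x$ and $y$ such that $y/x$ is a nonconstant rational function on
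  $Z_i$, and hence transcendental over $\kk$.  The forms $x^{e-2^j} y^{2^j}$
  with $1 \leq j \leq c$ will do, because the sums $2^j + 2^k$ with $j \leq k$
  are distinct.
\end{proof}

Indexing the rows by $V^2$ instead of $V$ leaves columns to spare.

\begin{proposition}
  \label{p:columns}
  Let $V \subseteq \Gamma(B)$ be as in Lemma~\ref{l:rows}.  For every
  sufficiently ample $L$, there is a subspace
  $W \subseteq \Gamma(L \otimes B^{-2})$ of codimension at least $\binom{c}{2}$
  such that $I_{X \mid \PP^r} = \Ideal_2(V^2,W)$.
\end{proposition}

\begin{proof}
  Since $Z_1$ lies on no quadric, choosing points of $Z_1$ one at a time gives a
  reduced set $D$ of $\binom{c+1}{2}$ points such that $V^2 \to \Gamma(B^2|_D)$
  is bijective.  Set $N := L \otimes B^{-3}$.  Apply Lemma~\ref{l:fujita} to
  $\sO_X \to \sO_D$ and to $V^2 \otimes_\kk \sI_D \to \sI_D \otimes B^2$.  For
  sufficiently ample $L$, it shows that all sections of $N|_D$ and of
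  $(B \otimes N)|_D$ extend to $X$, and that
  $V^2 \, \Gamma(\sI_D \otimes N) = \Gamma(\sI_D \otimes B^2 \otimes N)$.

  Choose $\sigma \in \Gamma(N)$ vanishing at no point of $D$, and set
  \[
    U := \kk \sigma + \Gamma(\sI_D \otimes N) \qquad \text{and} \qquad
    W := VU \subseteq \Gamma(B \otimes N) \, .
  \]
  The restriction of $W$ to $D$ has dimension at most $c$, so $W$ has
  codimension at least $\binom{c+1}{2} - c = \binom{c}{2}$.  On the other hand,
  every section of $B^2 \otimes N$ agrees on $D$ with an element of
  $V^2 \sigma$, so $V^2 U = \Gamma(B^2 \otimes N)$.  Theorem~\ref{t:minors} now
  gives $I_{X \mid \PP^r} = \Ideal_2(V, V^2 U)$.

  For $u,v,a,b,a',b' \in V$ and $s,s' \in U$, we have, modulo $\Ideal_2(V^2,W)$,
  \begin{align*}
    [ua \cdot bs] \, [a'b' \cdot vs']
    &\equiv [a'b' \cdot bs] \, [ua \cdot vs'] \\
    &= [a'b' \cdot bs] \, [va \cdot us']
    \equiv [va \cdot bs] \, [a'b' \cdot us'] \, .
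  \end{align*}
  The difference of the two ends is the quadric \eqref{e:minor} with $p = abs$
  and $q = a'b's'$.  Therefore,
  $I_{X \mid \PP^r} = \Ideal_2(V, V^2 U) \subseteq \Ideal_2(V^2, W) \subseteq
  I_{X \mid \PP^r}$.
\end{proof}

It remains to move the columns into general position.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  After \S\ref{s:diagonal}, we need only find a $1$-generic matrix when
  $\dim X > 0$.  Let $Z_1, \dotsc, Z_m$ be the closures of the nonclosed
  associated points of $X$.  Let $\sT \subseteq \sO_X$ be the ideal of sections
  with finite support, and let $\tau$ be its length.  Choose
  $V \subseteq \Gamma(B)$ as in Lemma~\ref{l:rows}, with
  $\binom{c}{2} \geq \tau$.  Let $L$ be sufficiently ample for
  Proposition~\ref{p:columns}, and set $E := L \otimes B^{-2}$ and
  $t := \dim \Gamma(E) - \tau$.

  Consider two open conditions on a tuple
  $(w_1, \dotsc, w_t) \in \Gamma(E)^{\oplus t}$:
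  \begin{enumerate}
  \item[(i)] the quadrics $[y w_j][y' w_k] - [y' w_j][y w_k]$ with
    $y,y' \in V^2$ span $(I_{X \mid \PP^r})_2$;
  \item[(ii)] the $w_j$ are linearly independent modulo $\Gamma(\sT \otimes E)$.
  \end{enumerate}
  The subspace $W$ in Proposition~\ref{p:columns} has dimension at most $t$, and
  any tuple spanning it satisfies~(i).  Since
  $\dim \Gamma(\sT \otimes E) = \tau$, some tuple satisfies~(ii).  Hence, a
  general tuple satisfies both; let $W'$ be its span.  The ideal
  $I_{X \mid \PP^r} = \Ideal_2(V^2,W)$ is generated by quadrics, so (i) gives
  $I_{X \mid \PP^r} = \Ideal_2(V^2, W')$.

  Suppose that $yw = 0$ with $0 \neq y \in V^2$ and $w \in W'$.  By the choice
  of $V$, the section $y$ generates $B^2$ at the generic point of each $Z_i$, so
  the germ of $w$ is zero at every nonclosed associated point of $X$.  The
  generic points of the support of $w$ are associated points of $X$, so this
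  support is finite.  Thus $w \in \Gamma(\sT \otimes E)$, and (ii) forces
  $w = 0$.  We conclude that $\Omega(V^2,W')$ is $1$-generic.
\end{proof}

Our final example, taken from \cite[\S1.3]{BBF}, shows that the hypothesis in
the last sentence of Theorem~\ref{t:main} cannot be replaced by connectedness.

\begin{example}
  \label{e:double}
  Let $X = \Spec \kk[\varepsilon]/(\varepsilon^2)$.  Its only line bundle is
  $\sO_X$, which is ample and embeds $X$ in $\PP^1$ with ideal
  $\langle x_1^2 \rangle \subset \kk[x_0,x_1]$.  A matrix of linear forms whose
  $2$-minors generate this ideal has a $2 \times 2$ submatrix
  $x_0 \Omega_0 + x_1 \Omega_1$, where $\Omega_0$ and $\Omega_1$ have entries in
  $\kk$.  The two bilinear forms $\alpha^{\mathsf{T}} \Omega_0 \beta$ and
  $\alpha^{\mathsf{T}} \Omega_1 \beta$ have a common zero
  $(\alpha, \beta) \in \PP^1 \times \PP^1$, so the matrix is not $1$-generic.
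  \hfill $\diamond$
\end{example}

\end{document}
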